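# Analytic microlocal projectors on symplectic manifolds: existence, spectral realization and global conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guedes Bonthonneau showed that an analytic projector phase determines an almost Kähler triple and carries an approximate projector, and that such projectors are locally conjugate. We prove a global converse: every analytic triple comes from a projector phase. With this phase, the Guillemin–Uribe projector, the projector onto the kernel of the spin$^c$ Dirac operator, and the projectors onto all isolated Landau levels are Fourier integral operators with analytic symbols, up to $O(e^{-ck})$. The almost complex structure need not be integrable. We also classify analytic projectors on a closed manifold up to global equivalence.

## 1. Introduction

### 1.1. Setting

"Analytic" means real-analytic. Let $M$ be a closed connected analytic manifold of dimension $2n$ with an analytic volume density. Let $L$ be an analytic Hermitian line bundle, and let $E,E'$ be analytic Hermitian vector bundles. We use analytic charts and unitary frames, and extend analytic functions holomorphically. Put $h=1/k$. Operators are sequences indexed by $k$, identities between them hold for all large $k$, and $\|\cdot\|$ is the $L^2$ operator norm.

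A *phase* is an analytic section $e^{i\phi}$ of $L\boxtimes L^*$ near the diagonal, with $\phi(x,x)=0$ and $\operatorname{Im}\phi\ge c\operatorname{dist}(x,y)^2$. The form $\theta=\partial_x\phi|_{y=x}$ is real. It defines a unitary connection $\nabla=d-i\theta$ with curvature $-i\omega$, where $\omega=d\theta$. We have
$$\phi(x,y)=\int_{[y,x]}\theta+\tfrac i4G_y(x-y,x-y)+O(|x-y|^3),\tag{1}$$
where $G$ is a complex symmetric tensor with $\operatorname{Re}G>0$. We call $(\nabla,G)$ the *data* of $\phi$.

For two phases with the same connection, put
$$(\phi\circ\psi)(x,y)=\operatorname{vc}_{x'}\big(\phi(x,x')+\psi(x',y)\big),$$
where vc denotes the critical value. As in [GB], $\phi$ is a *projector phase* if $\phi\circ\phi=\phi$. It is *self-adjoint* if $\phi(x,y)=-\overline{\phi(y,x)}$.

An *analytic symbol* is a formal series $\sum h^ja_j$ whose coefficients are holomorphic on a common neighbourhood and satisfy $|a_j|\le C^{j+1}j!$. Let $\mathcal A_\phi$ be the class of operators from sections of $L^k\otimes E$ to sections of $L^k\otimes E'$ with kernel
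$$K(x,y)=\chi(x,y)\,k^ne^{ik\phi(x,y)}\sum_{j\le\varepsilon k}k^{-j}a_j(x,y)+R_k(x,y).\tag{2}$$
Here $\sum h^ja_j$ is an analytic symbol near the diagonal, $\chi$ is a cutoff equal to $1$ near the diagonal, and $\varepsilon>0$ is small. The remainder is *negligible*: for some $c>0$, each of its derivatives is $O(e^{-ck})$. Changing $\chi$ or $\varepsilon$ produces a negligible term.

For a projector phase, the *principal symbol* of $K\in\mathcal A_\phi$ is
$$\sigma(K)(x)=a_0(x,x)\int_{T_xM}e^{-G_x(\delta,\delta)/2}\,d\delta .$$

### 1.2. Previous results

Guedes Bonthonneau [GB, Theorem 1] proved that a projector phase determines a triple $(G,J,\omega)$, and that it carries an operator with $\Pi^2=\Pi+O(e^{-ck})$. He also indicated how to make $\Pi$ exact on a closed manifold, provided a global phase is given. He proved that such projectors are microlocally conjugate over a ball [GB, Theorem 2], and left global conjugation open.

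For the Bergman projector of an analytic *Kähler* manifold, the expansion (2) is due to Rouby–Sjöstrand–Vũ Ngọc [RSV] and Deleporte [D1]. Other proofs are in [C1, DHS, HX]. Analytic Szegő kernels are treated in [D2], and analytic Fourier integral operators between nearby Kähler structures in [DZ]. All of these use an integrable complex or CR structure.

For general symplectic manifolds, the results known to me are in the smooth category [BG, GU, DLM, MM2]. For Landau levels they are due to Kordyukov [Ko] and Charles [C2]. They give expansions to all finite orders, and off-diagonal bounds $Ck^ne^{-c\sqrt k\operatorname{dist}(x,y)}$.

### 1.3. New results

**Theorem A (existence).** *Let $\nabla$ be an analytic unitary connection on $L$ with curvature $-i\omega$, and let $G$ be an analytic complex symmetric tensor. Then $(\nabla,G)$ is the data of a projector phase if and only if*
$$\operatorname{Re}G>0,\qquad G=\omega(\cdot,J\cdot)\ \text{ for some }J\in\operatorname{End}(TM\otimes\mathbb C)\text{ with }J^2=-1.$$
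*If $G$ is real, the phase can be chosen self-adjoint.*

*For every projector phase $\phi$ and every analytic idempotent $\pi\in\operatorname{End}E$, there is $\Pi\in\mathcal A_\phi$ with $\Pi^2=\Pi$ and $\sigma(\Pi)=\pi$. If $\phi$ and $\pi$ are self-adjoint, $\Pi$ can be chosen self-adjoint.*

The "only if" part and the scalar case of the second paragraph are due to [GB]. Our construction of the phase is local and canonical, so it also applies on the open sets considered there, with locally uniform constants.

The main result says that the natural projectors of symplectic geometry are of this type. Let $\omega$ be nondegenerate, let $g$ be any analytic Riemannian metric, and use the Riemannian volume. Write $\omega=g(B\cdot,\cdot)$. Let $\pm i\lambda_j$, with $\lambda_j>0$, be the eigenvalues of $B$, and put $J=B(-B^2)^{-1/2}$.

Give $E$ an analytic unitary connection and analytic Hermitian endomorphisms $V,V_1$. With $\Delta_k=\nabla^*\nabla$ on $L^k\otimes E$, set
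$$H=k^{-1}\Delta_k+V+k^{-1}V_1,\qquad \mathfrak S_x=\Big\{\sum_j(2\alpha_j+1)\lambda_j(x):\alpha\in\mathbb N^n\Big\}+\operatorname{spec}V(x).$$

**Theorem B (spectral projectors).** *There is a self-adjoint projector phase $\phi$, depending only on $(g,\nabla)$ and with data $(\nabla,\omega(\cdot,J\cdot))$, with the following property. If $I$ is a compact interval whose endpoints lie outside $\bigcup_x\mathfrak S_x$, then*
$$\mathbf 1_I(H)\in k^m\mathcal A_\phi\quad\text{for some integer }m\ge0 .$$
*One can take $m=0$ if only levels with $\alpha=0$ meet $I$. In particular,*
$$|\mathbf 1_I(H)(x,y)|\le Ck^{n+m}e^{-ck\operatorname{dist}(x,y)^2}.$$

There are two basic examples with $m=0$ and $I$ a small interval around $0$.

- Taking $V=-\sum\lambda_j$ gives the generalized Bergman projector of Guillemin–Uribe.
- Taking $H=k^{-1}D_k^2$, with $D_k$ the spin$^c$ Dirac operator, gives the projector onto $\ker D_k$. This uses the Lichnerowicz formula and the spectral gap of [MM1].

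In the Kähler case both recover the theorem of [RSV, D1].

**Theorem C (global conjugation).** *For $j=0,1$, let $\phi_j$ be projector phases on $L$, and let $\Pi_j\in\mathcal A_{\phi_j}$ be idempotents on $L^k\otimes E_j$ with symbols $\pi_j\ne0$.*

*(a) The following are equivalent.*

- *(i) There are phases $\psi,\psi'$ and operators $S\in\mathcal A_\psi$, $S'\in\mathcal A_{\psi'}$ with $S'S=\Pi_0$ and $SS'=\Pi_1$.*
- *(ii) The phases $\phi_0,\phi_1$ have the same connection, and the vector bundles $\operatorname{ran}\pi_0$, $\operatorname{ran}\pi_1$ are isomorphic.*

*(b) If the connections agree, $E_0=E_1$ and $\pi_0=\pi_1$, then $\Pi_1=U\Pi_0U^{-1}$ with $U^{\pm1}-1\in\sum_{i,j}\mathcal A_{\phi_i\circ\phi_j}$.*

*If the phases and projectors are self-adjoint, one can take $S'=S^*$ and $U$ unitary.*

For scalar projectors, $\pi_0=\pi_1=1$ automatically. If we fix $\omega$ and allow gauge transformations of $L$, the only obstruction is then the holonomy class in $H^1(M,\mathbb R)/H^1(M,2\pi\mathbb Z)$.

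Our conjugations are global and exact, but of a different type from the local ones in [GB]: they do not quantize symplectomorphisms of $T^*M$. We do not claim that a global conjugator with real phase exists.

All three theorems use the following functional calculus.

**Theorem D.** *Let $\phi$ be a projector phase and let $K\in\mathcal A_\phi$ act on $L^k\otimes E$. Put $Z=\{0\}\cup\bigcup_x\operatorname{spec}\sigma(K)(x)$. Every neighbourhood of $Z$ contains $\operatorname{spec}K$ for large $k$. If $f$ is holomorphic near $Z$ and $f(0)=0$, then $f(K)\in\mathcal A_\phi$ and $\sigma(f(K))=f(\sigma(K))$.*

The key step is Proposition 6. After a complex canonical transformation, $K$ and $H$ become small perturbations of explicit operators on a Banach space of analytic symbols.

Several ingredients are borrowed. Stable manifolds are used to build smooth phases in [BoS, BeS]. The geometry in Lemma 2 and the coordinates in Lemma 5 come from [GB], which follows [BG]. The norms are in the spirit of [BK, Sj], and the inversion in Lemma 5 is a version of [Sj, Théorème 4.5]. Section 6 uses ladder operators as in [C3], and Section 7 uses classical identities for pairs of projections [Ka].

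## 2. Basic calculus

We use analytic stationary phase [Sj, Théorème 2.8 and Remarque 2.10] in the following form.

**(SP)** Let $\Phi(x,y)$ be holomorphic near $(x_0,y_0)\in\mathbb C^l\times\mathbb C^{2n}$, with $y_0$ a nondegenerate critical point of $\Phi(x_0,\cdot)$. Let $y_c(x)$ be the nearby critical point, and let $a$ be an analytic symbol. The stationary phase expansion of $h^{-n}\int e^{i\Phi/h}a\,dy$ is $e^{i\operatorname{vc}\Phi/h}b$, where
$$b=\sum h^j(L_ja)(x,y_c(x))$$
is an analytic symbol. The $L_j$ are differential operators in $y$, and $L_0$ is a nonvanishing scalar function. The expansion commutes with differentiation and specialization of $x$.

Suppose also that $y_0$ is real and that $\operatorname{Im}(\Phi(x_0,y)-\Phi(x_0,y_0))\ge c|y-y_0|^2$ for real $y$. Truncate the symbols as in (2). Then the integral over a small real ball equals $e^{i\operatorname{vc}\Phi/h}(b+O(e^{-c/h}))$, uniformly for complex $x$ near $x_0$.

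We also use standard consequences of the Morrey–Grauert theorems. Analytic metrics and connections exist, and continuous sections of analytic bundles can be uniformly approximated by analytic ones.

Call an operator *tempered* if each derivative of its kernel is polynomially bounded in $k$.

**Lemma 1.** *Let $K\in\mathcal A_\phi$ and $K'\in\mathcal A_\psi$.*

*(a) If the connections agree, then $\phi\circ\psi$ is a phase with that connection and $KK'\in\mathcal A_{\phi\circ\psi}$. On the diagonal, the leading amplitude of $KK'$ is $a_0a_0'$ times the nonzero scalar $\int e^{-(G^\phi+G^\psi)(\delta,\delta)/4}d\delta$. In particular, $\sigma$ is multiplicative.*

*(b) If the connections differ at $x$, then $KK'(x,x)=O(k^{-\infty})$.*

*(c) We have $\|K\|=O(1)$. If $a_0$ vanishes on the diagonal, then $\|K\|=O(k^{-1/2})$.*

*(d) A tempered operator $R$ with $\|R\|=O(e^{-ck})$ is negligible.*

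*Proof.* In (a), only nearby triples of points contribute, up to negligible terms, and (SP) applies. The lower bound on $\operatorname{Im}(\phi\circ\psi)$ can be checked on quadratic Taylor polynomials. For these, estimating the Gaussian integral by its absolute value gives $\operatorname{Im}\operatorname{vc}Q\ge\min_{\rm real}\operatorname{Im}Q$.

Part (b) is nonstationary phase, and (c) is Schur's test.

For (d), let $\mathcal D$ be $1$ plus a Bochner Laplacian. Interpolation gives
$$\|\mathcal D^NR\mathcal D^N\|\le\|R\|^{1/2}\|\mathcal D^{2N}R\mathcal D^{2N}\|^{1/2}.$$
Elliptic estimates for $\mathcal D$ have constants polynomial in $k$. Hence every derivative of the kernel is $O(e^{-ck/3})$. ∎

## 3. Construction of the phase

We work in the complexified cotangent bundle with $\Omega=d\xi\wedge dx$. Let $\Sigma=\{\xi=\theta(x)\}$. Submanifolds are complex germs along the real points of $\Sigma$. A change of frame translates them by some $df$ and adds $f(x)-f(y)$ to phases. Canonical local constructions are therefore global. Put
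$$\Lambda_\phi=\{(x,\partial_x\phi;\,y,-\partial_y\phi)\}.$$

With $\eta=\xi-\theta$ we have $\Omega=d\eta\wedge dx+\omega$. If $\omega$ is nondegenerate, then $\Sigma$ is symplectic. We identify $T_xM\otimes\mathbb C$ with $T\Sigma^\perp$ by
$$\delta\mapsto(\delta,\ \eta=-\omega(\delta,\cdot)).$$

Call a $3n$-dimensional submanifold $\mathcal J\supset\Sigma$ *adapted* if it has a holomorphic retraction $\varrho:\mathcal J\to\Sigma$ with $\Omega|_{\mathcal J}=\varrho^*(\Omega|_\Sigma)$. Then $\mathcal J$ is coisotropic, and its null leaves are the fibres of $\varrho$. At a point of $\Sigma$, the tangent space to the fibre is a Lagrangian subspace $W\subset T\Sigma^\perp$. Two adapted submanifolds define a Lagrangian relation
$$\Lambda(\mathcal J^+,\mathcal J^-)=\{(a,b)\in\mathcal J^+\times\mathcal J^-:\varrho^+a=\varrho^-b\}.$$

The next lemma is essentially contained in [GB, §§1.1, 3.2]. We include a proof.

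**Lemma 2.** *(a) If $\phi$ is a projector phase, then $\omega$ is nondegenerate and $\Lambda_\phi=\Lambda(\mathcal J^+,\mathcal J^-)$ for adapted $\mathcal J^\pm$ with $W^+\cap W^-=0$.*

*(b) Conversely, for such $\mathcal J^\pm$ there is a unique $\phi$ vanishing on the diagonal with $\Lambda_\phi=\Lambda(\mathcal J^+,\mathcal J^-)$. If $x-y=\delta=\delta_++\delta_-$ with $\delta_\pm\in W^\pm$, then*
$$\partial_x\phi-\theta_x=-\omega(\delta_+,\cdot)+O(\delta^2),\qquad\partial_y\phi+\theta_y=-\omega(\delta_-,\cdot)+O(\delta^2).\tag{3}$$
*Formula (1) holds with $G=\omega(\cdot,J\cdot)$, where $J=\mp i$ on $W^\pm$.*

*(c) Let $\phi,\psi$ be phases with the same connection and with relations $\Lambda(\mathcal J^+,\mathcal J^-)$ and $\Lambda(\mathcal K^+,\mathcal K^-)$. Then $\Lambda_{\phi\circ\psi}=\Lambda(\mathcal J^+,\mathcal K^-)$. In particular, the function in (b) is a projector phase when $\operatorname{Re}G>0$.*

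*Proof.* (a) Since $\phi\circ\phi=\phi$, the relation $\Lambda=\Lambda_\phi$ is transitive. Moreover, each $(a,b)\in\Lambda$ has a unique intermediate point $c=c(a,b)$, holomorphic in $(a,b)$, with $(a,c),(c,b)\in\Lambda$.

Let $c'=c(a,c)$. Transitivity gives $(c',b)\in\Lambda$, so $c'=c$. Thus $(c,c)\in\Lambda$, and
$$c\in\Sigma,\qquad c(a,c)=c(c,b)=c.\tag{4}$$
The maps $(a,b)\mapsto(a,c)$ and $(a,b)\mapsto(c,b)$ are therefore holomorphic idempotents. Their images $\Lambda^\pm$ are submanifolds.

At a diagonal point, put $W^+=\{f:(f,0)\in T\Lambda\}$ and $W^-=\{f:(0,f)\in T\Lambda\}$. Differentiating the factorization gives
$$T\Lambda=\{(c+f_+,c+f_-):c\in T\Sigma,\ f_\pm\in W^\pm\}.\tag{5}$$
Nondegeneracy of the critical point gives $W^+\cap W^-=0$. Since $T\Lambda$ is Lagrangian, the spaces $W^\pm$ are isotropic, lie in $T\Sigma^\perp$, and both contain $T\Sigma\cap T\Sigma^\perp$. Hence $\Sigma$ is symplectic, and counting dimensions gives $\dim W^\pm=n$.

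It follows that $\Lambda^\pm$ are graphs of retractions $\varrho^\pm:\mathcal J^\pm\to\Sigma$, with $T\mathcal J^\pm=T\Sigma\oplus W^\pm$. They are isotropic, so $\mathcal J^\pm$ are adapted. Factorization and transitivity give $\Lambda=\Lambda(\mathcal J^+,\mathcal J^-)$.

(b) The tangent space of the relation is (5). Since $W^+\oplus W^-=T_xM\otimes\mathbb C$, the relation is a graph over $(x,y)$, so it has a generating function. This function is constant on the diagonal, because the relation contains the diagonal of $\Sigma$. We normalize the constant to be zero.

Formula (3) restates (5), with $f_\pm=\pm\delta_\pm$. Integrate its first identity from $y$ to $x$ and use $\delta_+=\frac12(1+iJ)\delta$. This gives (1). The form $\omega(\cdot,J\cdot)$ is symmetric because $W^\pm$ are Lagrangian.

(c) Taking intermediate points in $\Sigma$ shows that $\Lambda(\mathcal J^+,\mathcal K^-)\subset\Lambda_{\phi\circ\psi}$. Both have dimension $4n$. ∎

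Now suppose $\omega$ is nondegenerate. Let $g$ be either an analytic Riemannian metric or a tensor $G$ satisfying the conditions of Theorem A. Define $B$ by $\omega=g(B\cdot,\cdot)$; in the second case $B=J$. In both cases $B$ is diagonalizable with eigenvalues $\pm i\lambda_j$, $\lambda_j>0$, and $J=\pm i$ on the corresponding eigenspaces. Let $p=g^{-1}(\eta,\eta)$, and let $\Xi_p$ be its Hamilton field.

**Proposition 3.** *There is a canonical projector phase $\phi$ with data $(\nabla,\omega(\cdot,J\cdot))$ such that $p=0$ on $\mathcal J^+\cup\mathcal J^-$. On $W^+$, the map $B$ has eigenvalues $-i\lambda_j$, and the linearization of $-i\Xi_p$ is diagonalizable with eigenvalues $2\lambda_j$. If $g$ is real, $\phi$ is self-adjoint.*

*Proof.* Hamilton's equations are
$$\dot x=2g^{-1}\eta,\qquad\dot\eta=-\omega(\dot x,\cdot)+O(\eta^2).$$
So $-i\Xi_p$ vanishes on $\Sigma$, and its linearization on $T\Sigma^\perp$ is $2iB$. At real points this has eigenvalues $\pm2\lambda_j$.

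Consider the real-time flow of $-i\Xi_p$. For $c\in\Sigma$, let $\mathcal F^\pm(c)$ consist of the points whose trajectories stay near $c$ and converge to $c$ exponentially as $t\to\mp\infty$. By the strong stable manifold theorem, these are $n$-dimensional complex manifolds depending holomorphically on $c$. Holomorphy holds because the Lyapunov–Perron map is a contraction on exponentially decaying curves and is holomorphic in all its arguments.

The unions $\mathcal J^\pm=\bigcup_c\mathcal F^\pm(c)$ are $3n$-dimensional submanifolds. On them the flow converges locally uniformly to holomorphic retractions $\varrho^\pm$, and so do its derivatives. The flow preserves $\Omega$ and $p$. Passing to the limit shows that $\mathcal J^\pm$ are adapted and that $p$ vanishes on them.

The spaces $W^\pm$ are the sums of the eigenspaces of $B$ for the eigenvalues $\mp i\lambda_j$. Lemma 2 now gives $\phi$.

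If $g$ is real, complex conjugation reverses the flow and exchanges $\mathcal J^\pm$. Thus $\Lambda_\phi$ is invariant under $(a,b)\mapsto(\bar b,\bar a)$, which means that $\phi$ is self-adjoint. ∎

## 4. Inversion on analytic symbols

Until Corollary 7, all objects are germs, and all integrals are the formal expansions of (SP).

### 4.1. Formal states and a norm

Let $\mathcal O$ denote vector-valued holomorphic germs at a base point. Matrices are treated column by column.

Call an operator $T=\sum_{j\ge0}h^jT_j$ on $\mathcal O((h))$ *admissible* if each $T_j$ is linear and each Taylor coefficient of $T_jt$ depends on finitely many Taylor coefficients of $t$. We use the same word for maps $e^{i\psi_0/h}\mathcal O((h))\to e^{i\psi_1/h}\mathcal O((h))$ that act in this way on amplitudes. Admissible operators are closed under composition and are determined by their values on polynomials.

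A *deformation* of a holomorphic germ $\psi_0(x)$ is a holomorphic germ $\psi(x,s)$ with $\psi(x,0)=\psi_0(x)$. Put
$$\mathcal S_\psi=\{e^{i\psi/h}a:\ a\text{ is a germ of analytic symbol in }(x,s)\}.$$
Taylor expansion in $s$ embeds $\mathcal S_\psi$ into $e^{i\psi_0/h}\mathcal O((h))[[s]]$. Admissible operators act on this space coefficient by coefficient.

Consider a kernel $h^{-n}e^{i\Phi(x,y)/h}b(x,y)$, with $b$ an analytic symbol. Suppose the base point is a nondegenerate critical point of $\Phi(x_0,\cdot)+\psi_0$. By (SP), the kernel defines an admissible operator. Since (SP) commutes with $\partial_s$ and with setting $s=0$, this operator acts on $\mathcal S_\psi$ by stationary phase with parameter $s$. In particular, it maps $\mathcal S_\psi$ into $\mathcal S_{\operatorname{vc}(\Phi+\psi)}$.

Let $w=(u,v)\in\mathbb C^n\times\mathbb C^n$, with dual variables $\zeta=(\mu,\nu)$, and let $D=-i\partial$. Let $\iota$ be either the identity or the map $(u,v)\mapsto(0,v)$. For a matrix analytic symbol $q(w,\zeta)$ at $0$, define the admissible operator
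$$\operatorname{Op}_\iota(q)=\sum_\beta\frac{\partial_\zeta^\beta q(w,0)}{\beta!}\,\iota^*(hD_w)^\beta .$$
We omit $\iota$ when it is the identity.

Write $Y=(w,s)$. Let $X_r$ be the Banach space of series $a=\sum a_{j\gamma}h^jY^\gamma$ with
$$\|a\|_r=\sum_{j,\gamma}|a_{j\gamma}|\,r^{2j+|\gamma|}\frac{|\gamma|!}{(|\gamma|+j)!}<\infty .$$
These spaces increase as $r$ decreases. Since $j!\le(l+j)!/l!\le2^{l+j}j!$, their union is exactly the space of germs of analytic symbols.

**Lemma 4.** *(a) If $T$ is admissible and $Te^{iw\cdot\zeta/h}=e^{i\iota(w)\cdot\zeta/h}q(w,\zeta)$, with $\zeta$ as parameter, then $T=\operatorname{Op}_\iota(q)$.*

*(b) Let $\psi$ be a deformation of $0$ with $\psi(\iota w,s)=\psi(w,s)$. Then $\operatorname{Op}_\iota(q)$ preserves $\mathcal S_\psi$. For small $r$, it acts on amplitudes in $X_r$ as $q_0(0)\iota^*+O(r)$ in operator norm.*

*Proof.* (a) The two operators agree on $e^{iw\cdot\zeta/h}$. Expanding in $\zeta$ shows that they agree on polynomials.

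(b) Testing on monomials gives the following operator norm bounds on $X_r$:
$$\|Y_l\|\le r,\qquad\|hD_{w_l}\|\le r,\qquad\|h^j\|\le r^{2j}/j!,\qquad\|\iota^*\|\le1 .$$
Since $\partial_w\psi$ vanishes at the origin, multiplication by it has norm $O(r)$. On amplitudes, the operator is
$$\sum_{j,\alpha,\beta}q_{j\alpha\beta}\,h^jw^\alpha\,\iota^*(hD_w+\partial_w\psi)^\beta,\qquad|q_{j\alpha\beta}|\le C^{1+j+|\alpha|+|\beta|}j! .$$
The general term has norm at most $C(C'r)^{2j+|\alpha|+|\beta|}$. So the series converges, and the terms other than the first sum to $O(r)$. ∎

### 4.2. Normal form

Fix a projector phase $\phi$ and a point $x_0\in M$. Put $\psi_0=\phi(\cdot,x_0)$, and let $\Lambda_0\subset\mathcal J^+$ be the graph of $d\psi_0$.

**Lemma 5.** *There is a holomorphic canonical transformation $\kappa:(w,\zeta)\mapsto(x,\xi)$, with $\kappa(0)=(x_0,\theta_{x_0})$, in whose coordinates*
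$$\mathcal J^+=\{\mu=0\},\qquad\mathcal J^-=\{u=0\},\qquad\Lambda_0=\{\zeta=0\}.$$
*Any such $\kappa$ has a generating function: $\kappa(w,-\partial_w\Phi)=(x,\partial_x\Phi)$, with $\Phi(x_0,0)=0$.*

*The kernel $h^{-n}e^{i\Phi/h}$ defines an admissible operator $F:\mathcal O((h))\to e^{i\psi_0/h}\mathcal O((h))$ with admissible inverse. For every deformation $\psi$ of $\psi_0$, it restricts to a bijection $\mathcal S_{\tilde\psi}\to\mathcal S_\psi$, where $\tilde\psi=\operatorname{vc}_x(\psi-\Phi)$. Every deformation of $0$ arises as such a $\tilde\psi$.*

*Proof. Coordinates.* Choose Darboux coordinates with $\mathcal J^+=\{\mu=0\}$. By transversality, $\mathcal J^-=\{u=f(v,\mu,\nu)\}$. The brackets $\{u_j-f_j,u_l-f_l\}$ vanish on $\mathcal J^-$ and do not depend on $u$, so they vanish identically. Darboux's theorem completes $(u-f,\mu)$ to canonical coordinates.

The Lagrangian $\Lambda_0$ is a union of null leaves of $\mathcal J^+$. A canonical change of $(v,\nu)$ therefore turns it into $\{\zeta=0\}$. In these coordinates,
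$$\Lambda_\phi=\{((u,v,0,\nu),\,(0,v,\mu,\nu))\}.\tag{6}$$

*Generating function.* We must show that $\partial x/\partial\zeta$ is invertible at $0$. Suppose the tangent vector $b=(0,0,\mu,\nu)$ has zero $x$-component. Put $a=(0,0,0,\nu)$, so that $(a,b)\in T\Lambda_\phi$. The $y$-component of $(a,b)$ is zero, so $a\in T\Lambda_0$, and hence $a=0$. Since $\Lambda_\phi$ is a graph over $(x,y)$, we get $b=0$.

*Inversion.* The map $\kappa$ sends the zero section onto the graph $\Lambda_0$. Hence the critical points of $w\mapsto\Phi(x_0,w)$ and $x\mapsto\psi_0(x)-\Phi(x,0)$ are nondegenerate. Thus $F$ is defined, and so is the operator $F'$ in the opposite direction with kernel $h^{-n}e^{-i\Phi/h}$.

The leading term of each is composition with a biholomorphism, multiplied by a nonvanishing function. So both have admissible inverses. Their actions on deformations of the phases are mutually inverse Legendre transformations.

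It follows that $F'Fe^{iw\cdot\zeta/h}=e^{iw\cdot\zeta/h}q$, with $q$ a scalar analytic symbol and $q_0(0)\neq0$. By Lemma 4, $F'F=\operatorname{Op}(q)$, and it is invertible on amplitudes in $X_r$ for all small $r$. So it is bijective on $\mathcal S_{\tilde\psi}$. Given $f\in\mathcal S_\psi$, choose $t\in\mathcal S_{\tilde\psi}$ with $F'Ft=F'f$. Since $F'$ is injective, $Ft=f$. ∎

### 4.3. The resolvent

We consider two cases.

- **Case I.** The phase $\phi$ is any projector phase and $T=K\in\mathcal A_\phi$. Put $Z_x=\{0\}\cup\operatorname{spec}\sigma(K)(x)$.
- **Case II.** The phase $\phi$ is given by Proposition 3 for a Riemannian metric, and $T=H$. Put $Z_x=\mathfrak S_x$.

In both cases $T$ acts on formal kernels $e^{i\phi/h}a$ by composition on the left. In Case II no negative power of $h$ appears, because $p(x,\partial_x\phi)=0$.

Given $z_0\in\mathbb C$, regard $\phi(x,y)$ as a deformation of $\psi_0$ with parameter $s=(y-x_0,z-z_0)$.

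**Proposition 6.** *If $z_0\notin Z_{x_0}$, then $z-T$ is bijective on $\mathcal S_\phi$.*

*Proof.* By Lemma 5, it suffices to consider $\tilde T=F^{-1}TF$ on $\mathcal S_{\tilde\phi}$. The graph of $\partial_x\phi(\cdot,y)$ lies in $\mathcal J^+$ for every $y$. Hence $\tilde\phi$ does not depend on $u$.

*Case I.* Let $\iota(u,v)=(0,v)$. By (SP) and Lemma 5, $\tilde Te^{iw\cdot\zeta/h}=e^{i\Psi/h}q$, where $q$ is an analytic symbol and
$$\Psi(w,\zeta)=\operatorname{vc}_{x,x',w'}\big(-\Phi(x,w)+\phi(x,x')+\Phi(x',w')+w'\cdot\zeta\big).$$
By (6), the critical point has $w'=\iota(w)$. Thus $\partial_\zeta\Psi=\iota(w)$. Also $\Psi(w,0)=0$, so $\Psi=\iota(w)\cdot\zeta$. Lemma 4(a) gives $\tilde T=\operatorname{Op}_\iota(q)$.

Modulo $h$, the operator $K$ multiplies the value of an amplitude at $x_0$ by $\sigma(K)(x_0)$. The operator $F$ multiplies the value at the base point by a nonzero scalar. Hence $q_0(0)=\sigma(K)(x_0)$.

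By Lemma 4(b), on $X_r$ we have
$$z-\tilde T=z_0-q_0(0)\iota^*+O(r).$$
The main term has inverse $z_0^{-1}(1-\iota^*)+(z_0-q_0(0))^{-1}\iota^*$, which is bounded uniformly in $r$. So $z-\tilde T$ is bijective on $X_r$ for all small $r$, and therefore on the union of these spaces.

*Case II.* The operator $hH$ is a semiclassical differential operator with scalar principal symbol $p$. It preserves each $\mathcal S_\psi$ and multiplies leading amplitudes by $p(x,\partial_x\psi)$. Lemmas 4 and 5 give $h\tilde T=\operatorname{Op}(q)$, with $q$ analytic and $q_0=p\circ\kappa$.

Since $q_0$ vanishes on $\{\mu=0\}$ and on $\{u=0\}$, we can write
$$q_0=\sum_{j,l} A_{jl}(w,\zeta)\,u_j\mu_l .$$
By Proposition 3, we may choose $\kappa$ so that $A(0)=\operatorname{diag}(2i\lambda_j(x_0))$, using a linear change of $u$ and the dual change of $\mu$. We have the identity
$$h^{-1}\operatorname{Op}(A_{jl}u_j\mu_l)=\operatorname{Op}(A_{jl})\,u_jD_{u_l}+i\operatorname{Op}(\mu_l\partial_{\mu_j}A_{jl}).$$
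Since $(q-q_0)/h$ is an analytic symbol, it follows that
$$\tilde T=\sum_{j,l}\operatorname{Op}(A_{jl})\,u_jD_{u_l}+\operatorname{Op}(q')\tag{7}$$
for an analytic symbol $q'$.

To find $q_0'(0)$, evaluate at the base point as in Case I. The vector field $\mathcal X=g^{-1}(d\psi_0-\theta)$ vanishes at $x_0$, and direct computation gives
$$\big(e^{-i\psi_0/h}He^{i\psi_0/h}a\big)(x_0)=(-i\operatorname{div}\mathcal X+V)(x_0)\,a(x_0)+O(h).$$
By (3), $\mathcal X=-B\delta_++O(\delta^2)$, so $\operatorname{div}\mathcal X(x_0)=i\sum\lambda_j$. Hence $q'_0(0)=\sum\lambda_j(x_0)+V(x_0)$.

Put
$$T_0=\sum_j\lambda_j(x_0)(2u_j\partial_{u_j}+1)+V(x_0),\qquad\mathcal N=\sum_ju_j\partial_{u_j}.$$
On the coefficient of $u^\alpha$, the operator $T_0$ acts by the matrix $\sum(2\alpha_j+1)\lambda_j+V$. Since $z_0\notin\mathfrak S_{x_0}$ and all $\lambda_j$ are positive, $(1+\mathcal N)(z_0-T_0)^{-1}$ is bounded on $X_r$, uniformly in $r$. In particular, $z_0-T_0$ is bijective on germs of analytic symbols.

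The operator $u_jD_{u_l}$ commutes with $e^{i\tilde\phi/h}$ and preserves the weight of each monomial. So $\|u_jD_{u_l}a\|_r\le\|\mathcal Na\|_r$. Lemma 4(b) and (7) now give
$$(z-\tilde T)(z_0-T_0)^{-1}=1+O(r)\quad\text{on }X_r .$$
This is bijective for all small $r$, which proves the proposition. ∎

**Corollary 7.** *In either case, let $\Gamma\subset\mathbb C$ be compact and disjoint from $\bigcup_xZ_x$, and let $K'\in\mathcal A_\phi$. There are operators $K_z\in\mathcal A_\phi$, for $z\in\Gamma$, whose amplitude is an analytic symbol jointly in $(x,y,z)$, such that*
$$\|(z-T)K_z-K'\|=O(e^{-ck})\quad\text{uniformly on }\Gamma.$$

*Proof.* Proposition 6 solves the formal equation at each point $(x_0,x_0,z_0)$. A representative of the solution also solves the equation at nearby points. By uniqueness, these germs agree and do not depend on charts or frames. By compactness, they define one analytic symbol near $\operatorname{diag}(M)\times\Gamma$.

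Realize this symbol as in (2). The error is exponentially small by (SP) in Case I. In Case II it consists of truncation terms and derivatives of the cutoff, which are also exponentially small. ∎

## 5. Proofs of Theorems D and A

*Proof of Theorem D.* Apply Corollary 7 with $T=K'=K$, on a compact set disjoint from $Z$. We obtain
$$(z-K)(1+K_z)=z+O(e^{-ck}).$$
So $z-K$ is onto. Since $K$ is compact and $z\neq0$, it is invertible, and
$$(z-K)^{-1}=z^{-1}(1+K_z)+O(e^{-ck}).$$
Together with $\|K\|=O(1)$, this proves the statement about the spectrum.

Integrate over a cycle surrounding $Z$. Since $f(0)=0$,
$$f(K)=\frac1{2\pi i}\oint\frac{f(z)}{z}K_z\,dz+O(e^{-ck}).$$
The integral belongs to $\mathcal A_\phi$. Write $f(z)=f'(0)z+z^2f_2(z)$. Then $f(K)=f'(0)K+Kf_2(K)K$ with $\|f_2(K)\|=O(1)$, so $f(K)$ is tempered. By Lemma 1(d), the error is negligible.

Finally, $\sigma(K_z)=(z-\sigma(K))^{-1}\sigma(K)$, which gives $\sigma(f(K))=f(\sigma(K))$. ∎

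*Proof of Theorem A.* Necessity follows from Lemma 2(a) and (b). Sufficiency and self-adjointness follow from Proposition 3 with $g=G$.

Given $\pi$, extend it off the diagonal by analytic parallel transport. This gives $K\in\mathcal A_\phi$ with $\sigma(K)=\pi$. In the self-adjoint case, replace $K$ by $(K+K^*)/2$. Take $\Pi=f(K)$, where $f=0$ near $0$ and $f=1$ near $1$. ∎

We record one consequence for later use.

**Lemma 8.** *Let $\phi$ be a self-adjoint projector phase, and let $P\in\mathcal A_\phi$ be an orthogonal projector with $\sigma(P)=1$. Let $K\in\mathcal A_\phi$.*

*(a) We have $|\sigma(K)(x)|\le\liminf\|K\|$. If $K\ge0$, then $\sigma(K)\ge0$.*

*(b) If $K=PKP$ and $\|K\|\to0$, then $kK\in\mathcal A_\phi$.*

*Proof.* (a) For a unit vector $e\in E_x$, put $s_e=P(\cdot,x)e$. Then $\langle Ks_e,s_{e'}\rangle=\langle PKP(x,x)e,e'\rangle$. By Lemma 1(a),
$$\frac{\langle Ks_e,s_{e'}\rangle}{\|s_e\|\,\|s_{e'}\|}\longrightarrow\langle\sigma(K)(x)e,e'\rangle .$$

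(b) By (a), the leading amplitude $a_0$ of $K$ vanishes on the diagonal, hence on its complexification. The leading amplitude of $P(KP)$ at $(x,y)$ contains the factor $a_0(x',x'')$, where $x',x''$ are the two critical points. By (4), $x'=x''$. So $K=PKP$ has an amplitude whose leading coefficient vanishes identically. ∎

## 6. Proof of Theorem B

Let $\phi$ be the phase of Proposition 3, and put $\Pi=\mathbf 1_I(H)$. Consider smooth families of polynomials $Q_y:T_yM\to\operatorname{End}E_y$ of bounded degree. Let $[Q]$ be the operator with kernel
$$\chi\,k^ne^{ik\phi(x,y)}Q_y(\sqrt k\,\delta),\qquad\delta=\exp_y^{-1}x,$$
where nearby fibres of $E$ are identified by parallel transport.

We use two facts from the smooth theory ([C2, Theorems 1.2 and 1.4]; see also [Ko]).

- **(S1)** For large $k$, the endpoints of $I$ stay at distance at least $c>0$ from $\operatorname{spec}H$.
- **(S2)** There is such a family $Q$, of degree at most some integer $m$, with $\|\Pi-[Q]\|\to0$. One can take $m=0$ if only levels with $\alpha=0$ meet $I$.

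In those papers, the leading kernel is that of the spectral projector of the model operator on $T_yM$. It is written with parallel transport times $e^{-kG(\delta,\delta)/4}$ in place of $e^{ik\phi}$. By (1) and Schur's test, this replacement and the lower order terms contribute $O(k^{-1/2})$ in norm. The term $k^{-1}V_1$ has norm $O(k^{-1})$ and affects neither statement.

**Step 1: $\Pi\mathcal A_\phi\subset\mathcal A_\phi$.** Let $K'\in\mathcal A_\phi$, and let $\Gamma$ be the circle with diameter $I$. By (S1), $(z-H)^{-1}$ is uniformly bounded on $\Gamma$. Corollary 7 gives
$$\Pi K'=\frac1{2\pi i}\oint_\Gamma K_z\,dz+O(e^{-ck}).$$
The projector $\Pi$ is tempered, by elliptic estimates and the boundedness of $H^N\Pi H^N$. So the error is negligible by Lemma 1(d).

**Step 2: generating the range of $\Pi$.** By Theorem A, there is an orthogonal projector $P\in\mathcal A_\phi$ on $L^k\otimes E$ with $\sigma(P)=1$. Choose analytic vector fields $\mathcal X_1,\dots,\mathcal X_N$ spanning $TM$. For a word $\ell=(\ell_1,\dots,\ell_d)$ of length $|\ell|=d\ge 0$, put
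$$\mathcal D_\ell=k^{-d/2}\nabla_{\mathcal X_{\ell_1}}\cdots\nabla_{\mathcal X_{\ell_d}}.$$

Differentiating the kernel of $P$ and applying Schur's test gives
$$\mathcal D_\ell P\mathcal D_{\ell'}^*=[Q^{\ell\ell'}]+O(k^{-1/2})$$
for scalar polynomials $Q^{\ell\ell'}$. For empty words, the polynomial is a nonzero constant. By (3), a factor $k^{-1/2}\nabla_{\mathcal X}$ on the left acts on it by $\partial_{\mathcal X}-i\omega(\delta_+,\mathcal X)$. An adjoint factor on the right acts by $-\partial_{\mathcal X}-i\omega(\delta_-,\mathcal X)$.

The forms $\omega(\delta_\pm,\mathcal X_j)$ span all linear forms in $\delta$. By induction on the degree, the $Q^{\ell\ell'}$ with $|\ell|+|\ell'|\le m$ span the polynomials of degree at most $m$ at every point. Hence
$$Q=\sum Q^{\ell\ell'}f_{\ell\ell'}$$
with smooth sections $f_{\ell\ell'}$ of $\operatorname{End}E$.

Let $A$ be the row of operators $A_\ell=\Pi\mathcal D_\ell P$, for $|\ell|\le m$. Let $A'$ be the column with entries $\sum_{\ell'}P\mathcal D_{\ell'}^*f_{\ell\ell'}$. Both are uniformly bounded, and (S2) gives $\|\Pi-AA'\|\to0$. Taking adjoints shows that $A^*$ is uniformly bounded below on $\operatorname{ran}\Pi$.

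Therefore $\operatorname{ran}A=\operatorname{ran}\Pi$, and $C=A^*A$ has spectrum in a fixed set $Z_0=\{0\}\cup[c,c']$ with $c>0$. Let $f=0$ near $0$ and $f(z)=1/z$ near $[c,c']$. Then
$$\Pi=Af(C)A^*.\tag{8}$$

**Step 3: analyticity of (8).** The operators $k^{-1}\nabla_{\mathcal X_j}$ preserve $\mathcal A_\phi$. By Step 1, $A_\ell\in k^{|\ell|/2}\mathcal A_\phi$. Thus
$$C_{\ell\ell'}=PC_{\ell\ell'}P\in k^{(|\ell|+|\ell'|)/2}\mathcal A_\phi .$$
These entries are bounded in norm. As long as the exponent of $k$ is positive, Lemma 8(b) lowers it by one. We conclude that $C_{\ell\ell'}\in\mathcal A_\phi$ when $|\ell|+|\ell'|$ is even, and $C_{\ell\ell'}\in k^{-1/2}\mathcal A_\phi$ when it is odd.

Group the words by parity of length. Let $\Theta=\operatorname{diag}(1,k^{1/2})$ in this splitting, and let $C^\circ$ be the block diagonal part of $C$. Then $\tilde C=\Theta^{-1}C\Theta$ belongs to $\mathcal A_\phi$. Its symbol is block triangular, with the same diagonal blocks as the Hermitian matrix $\sigma(C^\circ)$.

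Since $\|C-C^\circ\|\to0$, Lemma 8(a) gives $|\rho(\sigma(C^\circ))|\le\sup_{Z_0}|\rho|$ for every polynomial $\rho$ with $\rho(0)=0$. By Weierstrass approximation, the eigenvalues of $\sigma(C^\circ)$ lie in $Z_0$. So do those of $\sigma(\tilde C)$.

Theorem D gives $f(\tilde C)\in\mathcal A_\phi$. Moreover, $A\Theta\in k^{\lceil m/2\rceil}\mathcal A_\phi$ and $\Theta^{-1}A^*\in k^{\lfloor m/2\rfloor}\mathcal A_\phi$. By (8),
$$\Pi=(A\Theta)\,f(\tilde C)\,(\Theta^{-1}A^*)\in k^m\mathcal A_\phi .$$
The Gaussian bound follows from (2) and the compactness of $M$. ∎

## 7. Proof of Theorem C

**(i) implies (ii).** The idempotent $\pi_j$ has constant positive rank, so $k^{-n}\Pi_j(x,x)$ has a nonzero limit at every $x$. Lemma 1(b), applied to $S'S$, shows that $\psi$ and $\psi'$ have the same connection. Applied to $\Pi_0(S'S)=\Pi_0$ and $\Pi_1(SS')=\Pi_1$, it shows that this is also the connection of $\phi_0$ and of $\phi_1$.

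Let $s,s'$ be the leading amplitudes of $S,S'$ on the diagonal. By Lemma 1(a), $s's=c_0\pi_0$ and $ss'=c_1\pi_1$, with nowhere vanishing scalar functions $c_j$. Then $s'\pi_1s=c_0^2c_1^{-1}\pi_0$, so $\pi_1s$ is injective on $\operatorname{ran}\pi_0$. By symmetry the two ranks are equal. Hence $\pi_1s$ is the required isomorphism.

**(ii) implies (i).** We use the following observation twice.

(∗) Let $\Pi'\in\mathcal A_{\phi_j}$ be an idempotent with $\Pi'=\Pi_j\Pi'\Pi_j$ and $\sigma(\Pi')=\pi_j$. Then $\Pi'=\Pi_j$.

Indeed, $\Pi_j-\Pi'$ is an idempotent whose norm tends to zero, by Lemma 1(c).

By analytic approximation, there are analytic bundle maps $s:E_0\to E_1$ and $s':E_1\to E_0$ such that $\pi_1s\pi_0$ and $\pi_0s'\pi_1$ are mutually inverse on the ranges. Put
$$S=\Pi_1s\Pi_0\in\mathcal A_{\phi_1\circ\phi_0},\qquad S_0'=\Pi_0s'\Pi_1\in\mathcal A_{\phi_0\circ\phi_1},\qquad C=S_0'S .$$
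By Lemma 2(c), $C\in\mathcal A_{\phi_0}$. By Lemma 1(a), $\sigma(C)=\gamma\pi_0$ with $\gamma$ a nowhere vanishing function.

By Theorem D and (∗), the Riesz projector of $C$ for the spectrum near $\gamma(M)$ is $\Pi_0$. So $C$ is invertible on $\operatorname{ran}\Pi_0$. Below, functions of $C$ are taken on this range and extended by zero on $\ker\Pi_0$. By Theorem D, functions holomorphic near $\gamma(M)$ give elements of $\mathcal A_{\phi_0}$.

Set $S'=C^{-1}S_0'\in\mathcal A_{\phi_0\circ\phi_1}$. Then $S'S=\Pi_0$. The operator $SS'\in\mathcal A_{\phi_1}$ is idempotent. Its symbol is a nowhere vanishing multiple of $\pi_1$, hence equals $\pi_1$. By (∗), $SS'=\Pi_1$.

In the self-adjoint case, polar decomposition lets us choose $s'=s^*$. Then $C=S^*S$, and $\gamma>0$ by Lemma 8(a). The operator $\hat S=SC^{-1/2}$ satisfies $\hat S^*\hat S=\Pi_0$ and $\hat S\hat S^*=\Pi_1$.

**Part (b).** Take $s=s'=1$, so that $C=\Pi_0\Pi_1\Pi_0$. Put $Q=\Pi_1C^{-1}$. The identities above give
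$$Q^2=Q,\qquad Q\Pi_0=\Pi_1Q=Q,\qquad\Pi_0Q=\Pi_0,\qquad Q\Pi_1=\Pi_1 .$$
The operators $N_j=Q-\Pi_j$ therefore satisfy $N_j^2=0$ and
$$(1+N_0)\Pi_0=Q(1+N_0),\qquad(1+N_1)Q=\Pi_1(1+N_1).$$
Thus $U=(1+N_1)(1+N_0)$ conjugates $\Pi_0$ to $\Pi_1$, and $U^{-1}=(1-N_0)(1-N_1)$. Both have the stated form, because $\sum_{i,j}\mathcal A_{\phi_i\circ\phi_j}$ is an algebra by Lemma 2(c).

In the self-adjoint case, $\Pi_0\hat S=C^{1/2}$. With $A=\hat S+\Pi_0$ we get
$$A^*A=2(\Pi_0+C^{1/2}),\qquad A^*(\hat S-\Pi_0)=0 .$$
Hence
$$U=1-A(\Pi_0+C^{1/2})^{-1}A^*$$
is a unitary reflection of the stated form. It satisfies $UA=-A$ and $U(\hat S-\Pi_0)=\hat S-\Pi_0$. Subtracting gives $U\Pi_0=-\hat S$, so $U\Pi_0U^*=\hat S\hat S^*=\Pi_1$. ∎
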